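# Thin uniformly distributed sets of integers: a short deterministic proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Queffélec and Rodríguez-Piazza proved by a random construction that there is a uniformly distributed set of integers which is $p$-Sidon for all $p>1$, $\Lambda(q)$ for all $q<\infty$, and a set of complete uniform convergence. We give a short, self-contained and deterministic proof. Uniform distribution comes from one induction using the Cauchy–Schwarz inequality. Thinness comes from comparing digits and from one finite Riesz product. The same proof brings the set arbitrarily close to being a Sidon set.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, $\mathbb N=\{1,2,\dots\}$ and $e(t)=e^{2\pi it}$. Write $\|t\|\le 1/2$ for the distance from $t$ to $\mathbb Z$. For $\Lambda\subseteq\mathbb N$, let $\mathcal P_\Lambda$, $\mathcal C_\Lambda$ and $L^\infty_\Lambda$ be the spaces of trigonometric polynomials, continuous functions and essentially bounded functions on $\mathbb T$ whose Fourier coefficients vanish outside $\Lambda$. The set $\Lambda$ is

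- *$p$-Sidon* if $\|\hat f\|_p\le C\|f\|_\infty$ on $\mathcal P_\Lambda$, and *Sidon* if this holds with $p=1$;
- *$\Lambda(q)$*, for $q>2$, if $\|f\|_q\le C\|f\|_2$ on $\mathcal P_\Lambda$;
- *CUC* if, for every $f\in\mathcal C_\Lambda$, the sums $\sum_{m=-M}^{N}\hat f(m)e(mt)$ converge uniformly to $f$ as $M,N\to\infty$;
- *Rosenthal* if $L^\infty_\Lambda=\mathcal C_\Lambda$;
- *uniformly distributed* if, for every $t\ne0$ in $\mathbb T$,
$$W_N(t):=\frac1{|\Lambda\cap[1,N]|}\sum_{\lambda\in\Lambda\cap[1,N]}e(\lambda t)\longrightarrow0\qquad(N\to\infty).$$

We prove the main theorem of [LQR1], which is Theorem 2.2 there.

**Theorem A** (Li, Queffélec, Rodríguez-Piazza). *There is a set $\Lambda\subseteq\mathbb N$ with the following properties.*

1. *It is $p$-Sidon for all $p>1$, $\Lambda(q)$ for all $q<\infty$, and CUC.*
2. *It is uniformly distributed. It is dense in the Bohr group, $\mathcal C_\Lambda$ contains $c_0$, and $\Lambda$ is not a Rosenthal set.*

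### Previous work

Bourgain [Bo] showed that suitable sparse random sets are uniformly distributed. Li [Li] combined this with a random construction of Katznelson to obtain uniformly distributed sets that are $\Lambda(q)$ for all $q$. Neuwirth [N] reproved and extended Li's result, remarking that his random construction "gives no hint for explicit procedures to build such integer sets".

Theorem A added the $p$-Sidon and CUC properties. Let $(\hat f^*(m))_{m\ge1}$ denote the nonincreasing rearrangement of $|\hat f|$. For each $\alpha>1$, Proposition 2.4 of [LQR1] refines Theorem A by the bound
$$\hat f^*(m)\le C_\alpha\frac{(\log m)^\alpha}{m}\|f\|_\infty\qquad(m\ge2).$$
The authors explain that their use of Bourgain's criterion prevents them from removing the logarithm.

To my knowledge, the proof in [LQR1] is the simplest one of Theorem A in the literature. The sequel [LQR2] simplifies a different theorem of that paper, on $4/3$-Rider sets.

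### What is new

The construction below is new and uses no probability. From harmonic analysis the proof needs only Parseval's identity, the Fejér kernel and the density of trigonometric polynomials. The two proofs compare as follows.

| Step | In [LQR1] | Here |
|---|---|---|
| No short relations | Counting random relations, integral estimates, deviation bounds, Borel–Cantelli | Comparing digits |
| Uniform distribution | Bourgain's theorem [Bo] | Cauchy–Schwarz |
| $p$-Sidon | Sidon property of quasi-independent sets, extraction, pseudo-complementation | One Riesz product |
| CUC | Travaglini's theorem [T] | The same Riesz product |
| $\Lambda(q)$ | Littlewood–Paley theory, Rudin's inequality for Sidon sets | Parseval's identity |
| $c_0$, not Rosenthal | Theorems of Lust-Piquard [LP] and Bessaga–Pełczyński | Summing translates of $W_N$ |

With no extra work, the proof gives a stronger statement.

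**Theorem B.** *Let $\omega:\mathbb N\to[1,\infty)$ be nondecreasing and unbounded. The set in Theorem A can be chosen so that*
$$\sum_{\lambda\in A}|\hat f(\lambda)|\le4\,\omega(|A|)\,\|f\|_\infty\tag{1}$$
*for all $f\in\mathcal P_\Lambda$ and all finite nonempty $A\subseteq\Lambda$. In particular, $\hat f^*(m)\le4\,\omega(m)\|f\|_\infty/m$.*

Thus $(\log m)^\alpha$ can be replaced by a function that tends to infinity as slowly as we like. The hypothesis on $\omega$ is sharp: if (1) holds with a bounded $\omega$, then $\Lambda$ is Sidon, and Sidon sets are Rosenthal.

### The idea

The set $\Lambda$ is a union of finite blocks, each indexed by a grid of high dimension. Every axis-parallel line of the grid gets its own digit position in a large base. A point $x$ becomes the integer that has a $1$ in the position of each line through $x$, and a units digit $g(x)$. The line digits prevent short additive relations, whatever $g$ is. A suitable $g$ forces cancellation in exponential sums, whatever the line digits contribute.

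Several ingredients have precedents. Without $g$, the blocks are fractional Cartesian products in the sense of Blei [Bl]. Lemma 1 is an estimate of the kind used by Babai, Nisan and Szegedy [BNS] in communication complexity. Its function $g$ is a form of tree pointer jumping, studied by Viola and Wigderson [VW]. Deducing thinness from the absence of short relations follows Rudin [R] and [LQR1]. No result of these papers is assumed.

## 2. Cancellation on a grid

A *grid* of dimension $d$ is a product $X=Y_1\times\dots\times Y_d$ of finite sets, each with at least two elements. A *line in direction $i$* is a subset obtained by fixing every coordinate except the $i$-th. Call $h:X\to\mathbb R$ *split* if $h=h_1+\dots+h_d$, where $h_i$ does not depend on the $i$-th coordinate. The symbol $\mathbb E$ denotes the average over a finite set.

**Lemma 1.** *For all $d\ge1$ and $k\ge2$ there are a grid $X$ of dimension $d$, with $Y_1=\{1,\dots,k\}$, and a function $g:X\to\mathbb N$ such that*
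$$\Big|\mathop{\mathbb E}_{x\in X}e\big(tg(x)+h(x)\big)\Big|^2\le\frac1{k\|t\|}$$
*for every real $t\notin\mathbb Z$ and every split $h$.*

*Proof.* Denote the average by $\Theta$. We use induction on $d$, for all $k$ at once.

For $d=1$ take $g(j)=j$. Split functions are constant, so summing a geometric series gives
$$|\Theta|^2\le|\Theta|\le\frac1{k|\sin\pi t|}\le\frac1{k\|t\|}.$$

Let $d\ge2$, and let $X'=Y'_2\times\dots\times Y'_d$ and $g'$ be given by the case $(d-1,\,4k^2)$. Put
$$X=\{1,\dots,k\}\times(Y'_2)^k\times\dots\times(Y'_d)^k .$$
Regrouping the factors, write a point of $X$ as $(j,z)$ with $z=(z_1,\dots,z_k)\in(X')^k$. For $i\ge2$, its $i$-th coordinate is the list of the $Y'_i$-coordinates of $z_1,\dots,z_k$. Define
$$g(j,z)=g'(z_j).$$

Let $h=h_1+\dots+h_d$ be split, and put $H=h_2+\dots+h_d$. Since $h_1$ does not depend on $j$, the Cauchy–Schwarz inequality gives
$$
\begin{aligned}
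|\Theta|^2&\le\mathop{\mathbb E}_z\Big|\mathop{\mathbb E}_j e\big(tg'(z_j)+H(j,z)\big)\Big|^2\\
&=\mathop{\mathbb E}_{j,l}\ \mathop{\mathbb E}_z\, e\big(tg'(z_j)-tg'(z_l)+H(j,z)-H(l,z)\big).
\end{aligned}
$$
The pairs with $j=l$ contribute $1/k$.

For $j\ne l$, fix all the $z_m$ with $m\neq j$. Then $tg'(z_l)$ is constant, and $h_i(j,z)-h_i(l,z)$ does not depend on the $Y'_i$-coordinate of $z_j$. So the phase is $tg'(z_j)$ plus a split function of $z_j\in X'$. By induction, the average over $z_j$ has modulus at most $1/(2k\sqrt{\|t\|})$. Since $\|t\|\le1/2$,
$$|\Theta|^2\le\frac1k+\frac1{2k\sqrt{\|t\|}}\le\frac1{k\|t\|}.\qquad\square$$

## 3. The construction

Replacing $\omega(m)$ by $\min(\omega(m),\log_2 2m)$, we may assume that $\omega(m)\le\log_2 2m$. For each $k\ge2$, choose an integer $d(k)>k$ with $\omega(d(k))\ge k$. For Theorem A alone, one can take $\omega(m)=\log_2 2m$ and $d(k)=2^k$.

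Let $G_k$ be the grid of Lemma 1 for the pair $(d(k),k)$, with its function $g$. Let $k_1\le k_2\le\cdots$ be the sequence in which each integer $k\ge2$ occurs $k|G_{k+1}|$ times. Put $X_n=G_{k_n}$ and $d_n=d(k_n)$. If $k_{n+1}=k\ge3$, then $n\ge(k-1)|G_k|$. Hence
$$d_n>k_n\to\infty,\qquad k_n\le\omega(d_n),\qquad |X_{n+1}|/n\to0.\tag{2}$$

We now turn each $X_n$ into a *block* $B_n\subset\mathbb N$. Suppose $B_1,\dots,B_{n-1}$ have been defined, and let $\sigma_n$ be the sum of all their elements, with $\sigma_1=0$.

Call the lines in direction $1$ *rows*. List all the lines of $X_n$ as $\ell_1,\ell_2,\dots,\ell_L$, with the rows last. For $x\in X_n$ define the polynomial
$$P_x(Q)=g(x)+\sum_{r:\ x\in\ell_r}Q^r .$$
These polynomials are monic and nonconstant. They are distinct, because $x$ is the intersection of the lines through it. The degree of $P_x$ is the index of the row containing $x$. Therefore every sufficiently large integer $Q$ satisfies the following finitely many conditions.

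- **(a)** The numbers $P_x(Q)$ are distinct and greater than $2\sigma_n$.
- **(b)** If $x$ and $y$ lie in different rows, one of $P_x(Q)$, $P_y(Q)$ is more than twice the other.
- **(c)** If $c_x$ are integers with $|c_x|\le d_n$ and the polynomial $\sum_xc_xP_x$ is nonconstant, then $\big|\sum_xc_xP_x(Q)\big|>d_n\sigma_n$.

Let $Q_n$ be the least positive integer satisfying them, and set
$$B_n=\{P_x(Q_n):x\in X_n\},\qquad\Lambda=\bigcup_{n\ge1}B_n .$$

We identify $B_n$ with $X_n$, so that blocks have lines and rows. The $j$-th *layer* of $\Lambda$ is the set of points, in all blocks, whose first coordinate is $j$. Thus $B_n$ lies in the first $k_n$ layers. A row meets each layer at most once, and a line in any other direction lies within one layer.

## 4. The set is thin

**Lemma 2.** *Suppose that $\sum_{\lambda\in S}c_\lambda\lambda=0$, where $S\subset\Lambda$ is finite and nonempty and the $c_\lambda$ are nonzero integers. Let $B_n$ be the last block that meets $S$, and suppose that all $|c_\lambda|\le d_n$. Then $|S\cap B_n|>d_n$, and $S$ has at least two points outside any given layer.*

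*Proof.* Put $c_\lambda=0$ outside $S$. The earlier blocks contribute at most $d_n\sigma_n$ in modulus to the sum. By (c), the polynomial $\sum_{x\in X_n}c_xP_x$ is therefore constant. Its coefficient of $Q^r$, for $r\ge1$, is $\sum_{x\in\ell_r}c_x$. So $c$ sums to zero along every line of $B_n$. In particular, *every line of $B_n$ that contains one point of $S$ contains a second one.*

The $d_n$ lines through a point of $S\cap B_n$ pairwise meet only at that point. This gives $|S\cap B_n|>d_n$.

Now fix a layer. A row of $B_n$ that meets $S$ contains two points of $S$, and at least one of them, $y$, is outside the layer. The line through $y$ in direction $2$ contains another point of $S$, which is also outside the layer. $\square$

**Lemma 3.** *Let $T\subset\Lambda$ be finite. Suppose that either $T$ lies in one layer, or $|T\cap B_n|<d_n$ for every $n$. Then*
$$\sum_{\lambda\in T}|\hat f(\lambda)|\le2\|f\|_\infty\qquad(f\in\mathcal P_\Lambda).$$

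*Proof.* Suppose that $\sum_{\lambda\in T}\varepsilon_\lambda\lambda=\mu$, with $\varepsilon_\lambda\in\{-1,0,1\}$ and $\mu\in\Lambda\cup\{0\}$. Moving $\mu$ to the left gives a relation on $T$ and at most one further point, with coefficients of modulus at most $2$. Under either hypothesis, Lemma 2 forces all these coefficients to vanish. So either $\mu=0$ and all $\varepsilon_\lambda$ vanish, or $\mu\in T$ and the sum consists of the single term $\mu$.

Write $\hat f(\lambda)=\alpha_\lambda|\hat f(\lambda)|$ with $|\alpha_\lambda|=1$, and expand the Riesz product
$$R(t)=\prod_{\lambda\in T}\Big(1+\tfrac12\alpha_\lambda e(\lambda t)+\tfrac12\overline{\alpha_\lambda}\,e(-\lambda t)\Big)\ge0 .$$
By the first paragraph, $\hat R(0)=1$, $\hat R(\lambda)=\alpha_\lambda/2$ for $\lambda\in T$, and $\hat R=0$ on $\Lambda\setminus T$. Hence
$$\frac12\sum_{\lambda\in T}|\hat f(\lambda)|=\int_{\mathbb T}f\,\overline R\le\|f\|_\infty\int_{\mathbb T}R=\|f\|_\infty.\qquad\square$$

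### Inequality (1) and the $p$-Sidon property

Let $A\subset\Lambda$ have $m\ge1$ elements. The part of $A$ in the blocks with $d_n>m$ satisfies the second hypothesis of Lemma 3. Every other block has $k_n\le\omega(d_n)\le\omega(m)$, so the rest of $A$ lies in at most $\omega(m)$ layers. Applying Lemma 3 to each of these pieces gives
$$\sum_{\lambda\in A}|\hat f(\lambda)|\le2\big(1+\omega(m)\big)\|f\|_\infty\le4\,\omega(m)\|f\|_\infty ,$$
which is (1).

Taking for $A$ the positions of the $m$ largest coefficients, we get
$$\hat f^*(m)\le\frac{4\,\omega(m)}m\|f\|_\infty\le\frac{4\log_2 2m}m\|f\|_\infty .$$
The sequence $(\log_2 2m)/m$ belongs to $\ell_p$ for every $p>1$. So $\Lambda$ is $p$-Sidon for every $p>1$.

### The CUC property

Since $\Lambda\subset\mathbb N$, the sums to consider are $S_Nf(t)=\sum_{\lambda\le N}\hat f(\lambda)e(\lambda t)$. Let $K_N$ be the Fejér kernel, with $\hat K_N(m)=\max(0,1-|m|/N)$ and $\|K_N\|_1=1$. Put $T=\Lambda\cap(N,2N]$. For $f\in\mathcal P_\Lambda$,
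$$S_Nf(t)=\big((2K_{2N}-K_N)*f\big)(t)-\sum_{\lambda\in T}\Big(2-\frac\lambda N\Big)\hat f(\lambda)e(\lambda t).$$
By (a) and (b), $T$ lies in a single row of some block $B_n$. Thus $|T|\le k_n<d_n$, and Lemma 3 gives
$$\|S_Nf\|_\infty\le3\|f\|_\infty+2\|f\|_\infty .$$
The space $\mathcal P_\Lambda$ is dense in $\mathcal C_\Lambda$, and each polynomial $f\in\mathcal P_\Lambda$ satisfies $S_Nf=f$ for large $N$. Hence $S_Nf\to f$ uniformly for every $f\in\mathcal C_\Lambda$.

### The $\Lambda(q)$ property

It is enough to treat $q=2s$ with $s\in\mathbb N$. Let $\Lambda'$ be the union of the blocks with $d_n\ge2s$. By (2), $\Lambda\setminus\Lambda'$ is finite.

An equality $\lambda_1+\dots+\lambda_s=\mu_1+\dots+\mu_s$ in $\Lambda'$ gives a relation on at most $2s$ points, with coefficients of modulus at most $s$. By Lemma 2 all its coefficients vanish, so the $\mu_i$ are a permutation of the $\lambda_i$. Each integer is therefore the sum of at most $s!$ ordered $s$-tuples from $\Lambda'$. For $f\in\mathcal P_{\Lambda'}$, Parseval's identity for $f^s$ and the Cauchy–Schwarz inequality give
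$$\|f\|_{2s}^{2s}=\sum_m\Big|\sum_{\lambda_1+\dots+\lambda_s=m}\hat f(\lambda_1)\cdots\hat f(\lambda_s)\Big|^2\le s!\,\|f\|_2^{2s}.$$
Splitting off the finitely many other frequencies, we obtain
$$\|f\|_{2s}\le\big(\sqrt s+|\Lambda\setminus\Lambda'|^{1/2}\big)\|f\|_2\qquad(f\in\mathcal P_\Lambda).$$

## 5. The set is large

### Uniform distribution

Let $t\notin\mathbb Z$. The line through $x$ in direction $i$ does not depend on the $i$-th coordinate of $x$. Hence $tP_x(Q_n)$ equals $tg(x)$ plus a split function of $x\in X_n$, and Lemma 1 gives
$$\Big|\sum_{\lambda\in B_n}e(\lambda t)\Big|\le\frac{|B_n|}{\sqrt{k_n\|t\|}} .$$

For $N\ge\max B_1$, the set $\Lambda\cap[1,N]$ consists of whole blocks $B_1,\dots,B_n$ and a part of $B_{n+1}$. Therefore
$$|W_N(t)|\le\frac1{\sqrt{\|t\|}}\cdot\frac{\sum_{m\le n}|B_m|\,k_m^{-1/2}}{\sum_{m\le n}|B_m|}+\frac{|B_{n+1}|}n .$$
As $N\to\infty$ we have $n\to\infty$, and both terms tend to $0$ by (2). So $\Lambda$ is uniformly distributed. More precisely,
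$$W_N\to0\quad\text{uniformly outside each neighbourhood of }0.\tag{3}$$

The remaining assertions are known consequences of uniform distribution [BEH, LP]. We include direct proofs.

### Density in the Bohr group

The characters of the Bohr group $b\mathbb Z$ are the extensions of the maps $m\mapsto e(mt)$, $t\in\mathbb T$. By (3) and the Stone–Weierstrass theorem, the normalized counting measures on $\Lambda\cap[1,N]$ converge weak\* to the Haar measure of $b\mathbb Z$. These measures are carried by the closure of $\Lambda$, and Haar measure has full support. So the closure of $\Lambda$ is $b\mathbb Z$.

### A copy of $c_0$, and failure of the Rosenthal property

Choose pairwise disjoint open arcs $I_1,I_2,\dots$ in $\mathbb T$, and points $t_j\in I_j$. By (3), we can choose $N_j$ so that the polynomial $f_j(t)=W_{N_j}(t-t_j)\in\mathcal P_\Lambda$ satisfies
$$|f_j|\le1=f_j(t_j),\qquad |f_j|\le2^{-j-1}\ \text{ outside }I_j .$$
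Then $\sum_j|f_j|\le3/2$ everywhere.

For $a\in\ell_\infty$ put $F_a=\sum_ja_jf_j$. Dominated convergence shows that $F_a\in L^\infty_\Lambda$. The series converges uniformly on each $I_j$, so $F_a$ is continuous there, and $|F_a(t_j)|\ge|a_j|-\frac12\|a\|_\infty$. Hence
$$\tfrac12\|a\|_\infty\le\|F_a\|_{L^\infty}\le\tfrac32\|a\|_\infty .$$

So $a\mapsto F_a$ embeds $\ell_\infty$ in $L^\infty_\Lambda$. It maps finitely supported sequences into $\mathcal P_\Lambda$, and therefore embeds $c_0$ in $\mathcal C_\Lambda$. Finally, $L^\infty_\Lambda$ is not separable while $\mathcal C_\Lambda$ is, so $\Lambda$ is not a Rosenthal set.

This completes the proof of Theorems A and B. $\blacksquare$
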